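\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Three-dimensional Reversible Cellular Automata\\ and their Block Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 1996 Kari proved that every reversible cellular automaton of dimension one or two is a composition of block permutations and partial shifts, with no additional states. He conjectured that the same holds in higher dimensions. We prove the conjecture in dimension three whenever the number of states is a prime power, and in particular for binary automata: eight block permutations and one partial shift suffice. For any number of states, we prove that some iterate of the automaton has such a representation. We also prove Kari's companion conjecture for two-dimensional full shifts over prime-power alphabets: their direct factors become full shifts once cells are grouped. The proof attaches a central simple algebra over $\Q$ to the boundary of a direct factor, and uses the reciprocity law for such algebras to cut that factor into strips.
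\\{\bf Keywords.} {\em Reversibility, Block permutations, Partitioned cellular automata, Finite-depth circuits, Kari's conjecture, Direct factors, Transfer matrices, Central simple algebras.}
\end{abstract}

\section*{Introduction}

\noindent {\em Reversibility.} The inverse of a bijective Cellular Automaton (CA) is again a CA \cite{Hedlund}. Arrighi, Martiel and Nesme \cite{AMN} carried this theorem from grids to generalized Cayley graphs, and named the finer study of reversible dynamics among their next goals. The theorem comes from compactness, so it says nothing of how a reversible dynamics operates. Two mechanisms are reversible by construction:
\begin{itemize}
\item[$\bullet$] A {\em block permutation} partitions space into boxes and permutes the possible contents of each box.
\item[$\bullet$] A {\em partial shift} splits each cell into tracks and translates each track rigidly.
\end{itemize}
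The basic structural question is whether these two mechanisms generate all reversible CA.

\noindent {\em Block representations.} The question goes back to Toffoli and Margolus \cite{ToffoliMargolus}, and has been approached in several ways:
\begin{itemize}
\item[$\bullet$] Kari \cite{Kari96} answered it positively in dimensions one and two, and conjectured a positive answer in general; see also his survey \cite{Kari05}. He related dimension $d+1$ to a second conjecture, according to which every direct factor of a $d$-dimensional full shift is a full shift after grouping. He proved this for $d=1$.
\item[$\bullet$] With a larger set of states, block representations exist in every dimension \cite{Kari99,DurandLose}, and over time-varying graphs \cite{AMP}. These constructions simulate the automaton using auxiliary space. They do not decompose the automaton itself.
\item[$\bullet$] Meyerovitch \cite{Meyerovitch} proved a weak form of the second conjecture in all dimensions: a direct factor has the same numbers of periodic points as a full shift.
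\item[$\bullet$] The quantum analogue holds in dimensions one and two \cite{GNVW,FreedmanHastings}. Haah, Fidkowski and Hastings \cite{HFH} gave strong evidence that it fails in dimension three, already for qubits.
\end{itemize}
We settle the next case of both conjectures for all alphabets of prime-power size, and obtain the first one up to a power for all alphabets:
\begin{itemize}
\item[$\bullet$] If $|A|$ is a prime power, every reversible CA over $A^{\Z^3}$ is a composition of eight block permutations and a partial shift (Theorem \ref{th:main}).
\item[$\bullet$] For every $A$ and every reversible CA $F$ over $A^{\Z^3}$, some iterate $F^k$ is such a composition (Theorem \ref{th:main}).
\item[$\bullet$] If $|A|$ is a prime power, every direct factor of $A^{\Z^2}$ is a full shift after grouping (Theorem \ref{th:factors}).
\end{itemize}

\noindent {\em Boundaries.} Suppose that $X\times Y$ is a two-dimensional full shift. Freezing $Y$ along horizontal lines breaks both $Y$ and $X\times Y$ into one-dimensional systems. These need not be full shifts, because correlations travel along the frozen lines. We remove the correlations exactly, by attaching positive integer weights to the patterns on either side of each line. The weights on one side are represented in a central simple algebra over $\Q$, and suitable weights exist as soon as this is a matrix algebra. We show that it splits over $\RR$ and at every prime not dividing $|A|$. If $|A|$ is a prime power, only one prime remains, and the Albert--Brauer--Hasse--Noether theorem takes care of it. The passage from direct factors to block permutations follows Kari \cite{Kari96}; its quantum counterpart is the passage through invertible subalgebras \cite{Haah}.

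\noindent {\em This paper.} Section \ref{sec:automata} gives the definitions and the one-dimensional facts. Section \ref{sec:operations} sets up transfer matrices along a frozen line. Section \ref{sec:algebra} constructs the boundary algebra and determines where it splits. Section \ref{sec:weights} builds the weights. Section \ref{sec:blocks} proves the block representation. Section \ref{sec:properties} deduces the structure of direct factors.

\section{Automata and direct factors}\label{sec:automata}

{\em Notations.} The alphabet $A$ has $n\geq 2$ letters, and $[N]=\{1,\ldots,N\}$. The ring $R=\Z[1/n]$ is a principal ideal domain, and is dense in $\RR$. Radii refer to the maximum norm. {\em Grouping} means treating each cube of a grid of side $m$ as one cell. We write $\cong$ for conjugacy of subshifts, and $\simeq$ for conjugacy after grouping, i.e. for a homeomorphism commuting with $m\Z^d$ for some $m$. Basic facts on subshifts of finite type (SFT) can be found in \cite{LindMarcus}.

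\begin{definition}[Periodic automaton]
A {\em periodic automaton} of {\em period} $m$ is a continuous bijection of $A^{\Z^d}$ commuting with the translations of $m\Z^d$. A {\em reversible CA} is one of period $1$.
\end{definition}
A periodic automaton and its inverse both have finite radius \cite{Hedlund}.

\begin{definition}[Block permutation, partial shift]
Tile $\Z^d$ by the translates of a box along the lattice spanned by its sides. A {\em block permutation} applies one and the same permutation to the pattern in each box. Fix a decomposition of $A$ as a product of sets of prime cardinality, called {\em tracks}. A {\em partial shift} translates each track by its own vector.
\end{definition}

\begin{definition}[Direct factor, stably full]
A subshift $X$ is a {\em direct factor} of a subshift $\Omega$ if $X\times Y\cong\Omega$ for some subshift $Y$. It is {\em stably full} if $X\times B\simeq C$, where $B$ and $C$ are full shifts over some $m\Z^d$, whose numbers of letters divide a power of $n$.
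\end{definition}

\noindent The one-dimensional situation is understood \cite{Kari96}. We need it in the following form.
\begin{lemma}[Dimension one]\label{lem:one}
Let $Z\cong Z_1\times Z_2$ be a one-dimensional SFT with $N^j$ points of period $j$ for every $j\geq1$, where $N\geq 1$ is an integer. Then there is a divisor $N_1$ of $N$ such that $Z_1$ has $N_1^j$ points of period $j$ for every $j$, and $Z_1\simeq[N_1]^\Z$.
\end{lemma}
\begin{proof}
A direct factor of an SFT is an SFT \cite[Section 3]{Meyerovitch}, so $Z_i$ is conjugate to the edge shift of a nonnegative integer matrix $D_i$. Since $\tr(D_1\otimes D_2)^j=N^j$ for all $j$, the matrix $D_1\otimes D_2$ has a single nonzero eigenvalue, counted with multiplicity. Hence so has each $D_i$. These eigenvalues $N_i=\tr D_i$ are integers with product $N$. For large $j$ the matrix $D_1^j$ has rank one, so it equals $uv$ for a column $u$ and a row $v$ of nonnegative integers. The matrices $uv$ and $vu=(N_1^j)$ have conjugate edge shifts \cite[Section 7.2]{LindMarcus}.\qed
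\end{proof}

\noindent Let $X$ be a direct factor of $A^{\Z^2}$, with $n_X$ fixed points. Applying the lemma in each direction in turn gives a case of Meyerovitch's theorem \cite{Meyerovitch}:
\begin{equation}\label{eq:periodic}
X\text{ has }n_X^{mm'}\text{ points with periods }(m,0)\text{ and }(0,m').
\end{equation}

\noindent Finally, the Smith normal form gives the following fact, which we call the {\em Smith principle}. Let $U,U'$ be free $R$-modules of finite rank. If the values of a bilinear map $U'\times U\to R$ generate $R$, then one of them is $1$.

\section{Basic operations}\label{sec:operations}

In Sections \ref{sec:operations}--\ref{sec:weights} we fix $\Omega=A^{\Z^2}$ and a conjugacy $\Omega\cong X\times Y$, written $\omega\leftrightarrow(x,y)$. After grouping, which does not change $R$, it has radius one in both directions. Choose a letter $0\in A$. The constant configuration $0$ corresponds to two constant configurations, whose letters we also call $0$. A configuration is {\em finite} if it is $0$ outside a finite set. Thus $\omega$ is finite exactly when $x$ and $y$ are, and finite configurations are dense in $X$.

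Membership in $Y$ can be checked on $5\times5$ windows. Indeed, suppose that all such windows of $y$ occur in $Y$. The local rule turns $(0,y)$ into some $\omega$, and the second component of $\omega$ agrees with $y$ at every cell. The same holds for $X$.

\subsection{Sealing}

\begin{definition}[Sealed configuration]
A {\em state} is a pattern over $A$ on two adjacent columns and the rows $-5,\ldots,5$. Write $s_j$ for the state of $\omega$ in columns $j,j+1$. Two states overlapping in one column determine $y$ in that column on the {\em low rows} $-4,\ldots,4$. Draw an edge from the first state to the second if this part of $y$ vanishes on the {\em band}, i.e. on the rows $-2,\ldots,2$. Let $S$ be the strongly connected component of the zero state.

The configuration $\omega$ is {\em sealed} if $(s_j)_{j\in\Z}$ is a path in $S$. Being sealed at height $h$, and the band at height $h$, are defined by translation.
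\end{definition}
For instance, $\omega$ is sealed if it vanishes on the rows $-3,\ldots,3$.

For $H\geq11$, let $\Sigma_H$ be the closure of the set of finite configurations of $Y$ supported on the rows $3,\ldots,H-3$. Let $Y_H$ consist of the configurations which vanish on the bands at all heights in $H\Z$, and carry an element of $\Sigma_H$ on each strip in between.

\begin{lemma}[Sealing]\label{lem:sealing}
We have $Y_H\subseteq Y$. Moreover, $\omega$ is sealed at all heights in $H\Z$ if and only if $y\in Y_H$.
\end{lemma}
\begin{proof}
No $5\times5$ window meets two strips. Hence $Y_H$ is the closure of the set of finite $y\in Y$ that vanish on these bands. So $X\times Y_H$ corresponds to the closure of the set of finite $\omega$ whose component $y$ vanishes on these bands. Along each band, the path of such an $\omega$ begins and ends with zero states, so it lies in $S$. Conversely, every finite path in $S$ extends to one that begins and ends with zero states, and distinct bands involve disjoint rows of $\omega$. So this closure is the set of configurations sealed at all heights in $H\Z$.\qed
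\end{proof}

\subsection{Observables}

\begin{definition}[Observable, transfer matrix]
An {\em observable} $\varphi$ of {\em length} $m$ is a real function of $s_0$ and of finitely many cells of $\omega$ in the columns $2,\ldots,m+1$. It is {\em rational} if its values lie in $\Q$, and {\em integral} if they lie in $R$. The {\em concatenation} $\varphi.\psi$ is the product of $\varphi$ with $\psi$ moved $m$ columns to the right; lengths add. The constant $1$ of length $m$ is written $1_m$.

The {\em transfer matrix} $T(\varphi)$ is indexed by $S$. Set $s_0=s$, and draw the cells in columns $2,\ldots,m+1$ independently and uniformly. Then $T(\varphi)_{s,s'}$ is the expectation of $\varphi$ times the indicator that $s_0,\ldots,s_m$ is a path in $S$ ending at $s'$.
\end{definition}
Conditioning on the intermediate state gives $T(\varphi.\psi)=T(\varphi)T(\psi)$. Integral observables have matrices over $R$. The matrix $M=T(1_1)$ is nonnegative and primitive, because $S$ is strongly connected and has a loop.

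Let $\varphi$ have length $m\geq2$, let $H$ be large, and draw $\omega$ uniformly on the {\em torus}, i.e. among the configurations with periods $(m,0)$ and $(0,H)$. Lemma \ref{lem:sealing} gives
\begin{equation}\label{eq:torus}
\tr T(\varphi)=\mathbb{E}\big[\varphi\,\mathbf{1}_{y\in Y_H}\big].
\end{equation}
On the torus, $x$ and $y$ are independent. Each is uniform among the points of its subshift with these periods.

An observable of length $m$ is {\em low} if it is a function of $y$ on the low rows of the columns $1,\ldots,m$. Let $U_m$ (resp. $U'_m$) be the $R$-span of the columns (resp. rows) of the matrices $T(\beta)$, for $\beta$ low and integral of length $m$. Both sequences decrease with $m$, so their ranks stabilize. Fix $c\geq3$ such that these ranks are constant from $m=c-2$ on, and put $U=U_{c+2}$ and $U'=U'_{c+2}$.

\begin{definition}[Classes of observables]
A {\em $Y$-observable} of length $m$ is a function of $y$ on the low rows of the columns $1,\ldots,m$, and on finitely many further cells of the columns $c+1,\ldots,m-c$. It is {\em upper} if it reads only rows $\geq3$, and {\em lower} if it reads only rows $\leq-3$. A {\em mixed observable} is like a $Y$-observable, but may also read finitely many cells of $x$ in the columns $c+1,\ldots,m-c$.
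\end{definition}
Each class is closed under concatenation. The letters $f$ and $g$ will denote upper and lower observables, and $fg$ their pointwise product, when they have the same length. Paths in $S$ force $y$ to vanish on the band. Hence every $Y$-observable has the same matrix as a finite sum of products $fg$, with $f$ and $g$ integral if the observable is.

\begin{lemma}[Exchange]\label{lem:exchange}
For $f,g$ of length $m\geq2$, we have $\tr T(fg)\,\tr T(1_m)=\tr T(f)\,\tr T(g)$.
\end{lemma}
\begin{proof}
Use a torus of height $2H$, with $H$ large. The seals at heights $0$ and $H$ involve disjoint rows of $\omega$, so $\mathbb{E}[fg\,\mathbf{1}_{y\in Y_H}]=\tr T(fg)\,\tr T(1_m)$. On the other hand, a point of $Y_H$ on this torus is a pair of $m$-periodic points of $\Sigma_H$, one read by $f$ and the other by $g$. So the expectation has the form $t_+(f)\,t_-(g)$. Since $\tr T(1_m)>0$, the identity follows.\qed
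\end{proof}

\noindent The {\em average} $\bar\xi(y)$ of a mixed observable $\xi$ is the expectation of $\xi(x,y)$, where $x$ is the first component of a uniformly random $\omega'\in\Omega$. It is a $Y$-observable of the same length, and is integral if $\xi$ is. A $Y$-observable is its own average.

\begin{lemma}[Averaging]\label{lem:averaging}
For mixed observables, $\overline{\xi.\xi'}=\bar\xi.\bar\xi'$ and $\tr T(\xi)=\tr T(\bar\xi)$.
\end{lemma}
\begin{proof}
The cells of $x$ read by an observable of length $m$ depend only on the columns $2,\ldots,m-1$ of $\omega'$. Hence the two factors of $\xi.\xi'$ read independent parts of $x$, which gives the first identity. Hence also the cells read by $\xi$ have the same law on a torus of width $m$ and large height as in the plane. The second identity now follows from (\ref{eq:torus}), by averaging over $x$ for fixed $y$.\qed
\end{proof}

\begin{lemma}[Pinning]\label{lem:pinning}
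There is an integer $m_0\geq 2c$ for which the following hold.
\begin{itemize}
\item[(i)] For $u\in U$, $u'\in U'$ and $m\geq m_0$, the matrix $uu'$ is $T(\xi)$ for some integral mixed observable $\xi$ of length $m$.
\item[(ii)] If $\psi$ is a rational $Y$-observable of length at least $2c$, then $T(\psi)$ is a rational combination of such matrices $uu'$.
\item[(iii)] There are $a\in U$ and $b\in U'$ with $ba=1$.
\end{itemize}
\end{lemma}
\begin{proof}
$[(i)]$ For all large $q$, any two states $s,s'\in S$ are joined by a path of length $q$. Let $\pi$ be $n^{11q}$ times the indicator of one such path. Then $T(\pi)$ is the matrix unit at $(s,s')$. Let $\beta,\beta'$ be low of length $c+2$. The observable $\beta.\pi.\beta'$ has length $m=q+2c+4$, and its middle factor reads $\omega$ in the columns $c+2,\ldots,m-c-1$ only. So it is mixed. Its matrix is column $s$ of $T(\beta)$ times row $s'$ of $T(\beta')$. Take $R$-combinations.

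\noindent $[(ii)]$ Expand $\psi$ over the low patterns in its first and last $c-2$ columns. This writes it as a sum of terms $\beta.\psi'.\beta'$, where $\beta,\beta'$ are low of length $c-2$ and $\psi'$ is a rational observable. By the choice of $c$, the modules $U_{c-2},U'_{c-2}$ have the same $\Q$-spans as $U,U'$.

\noindent $[(iii)]$ Work on a torus of width $m=2c+4$. Let $\beta_0(y)$ be the conditional probability, given $y$, that $\omega$ vanishes on the rows $-3,\ldots,3$. This is a low observable. It is integral, because $x$ is independent of $y$ and is the image of a uniform configuration of the torus. The event in question implies that $\omega$ is sealed, so (\ref{eq:torus}) gives $\tr T(\beta_0)=n^{-7m}$, a unit of $R$.

Now $\beta_0$ is an $R$-combination of concatenations $\beta'.\beta$ of low integral observables of length $c+2$, and $\tr(T(\beta')T(\beta))$ is a sum of scalars $u'u$. So these scalars generate $R$, and the Smith principle applies.\qed
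\end{proof}

\section{The boundary algebra}\label{sec:algebra}

The matrices $T(\varphi)$ contain more information than $Y$ can see. We first discard the excess, by the usual reduction of a linear representation to a minimal one \cite{BerstelReutenauer}.

\begin{proposition}[Reduction]\label{prop:reduction}
There is a subquotient $W$ of $\Q^S$, on which rational $Y$-observables $\varphi$ induce linear maps $T_W(\varphi)$, such that:
\begin{itemize}
\item[(i)] For every $m\geq m_0$, there is an integral $Y$-observable $\varepsilon_m$ of length $m$ for which $T_W(\varepsilon_m)$ is an idempotent of rank one.
\item[(ii)] For every large $m$, the $T_W(\varphi)$ with $\varphi$ of length $m$ span $\End(W)$.
\item[(iii)] $\tr T(\psi)=\tr T_W(\psi)$ whenever $\psi$ has length at least $2c$.
\end{itemize}
\end{proposition}
\begin{proof}
Here $\varphi,\varphi'$ range over the rational $Y$-observables of all lengths, including $1_0$. Take $a,b$ from Lemma \ref{lem:pinning}. Let $W$ be the $\Q$-span of the vectors $T(\varphi)a$, modulo the subspace killed by all the rows $bT(\varphi')$. These rows then span $W^*$. Choose an integral mixed $\kappa_m$ of length $m$ with $T(\kappa_m)=ab$, and put $\varepsilon_m=\bar\kappa_m$. We omit the index when it does not matter.

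\noindent $[(i)]$ By Lemma \ref{lem:averaging},
$$bT(\varphi')T(\varepsilon)T(\varphi)a=\tr T(\kappa.\varphi'.\varepsilon.\varphi)=\tr T(\kappa.\varphi'.\kappa.\varphi)=\big(bT(\varphi')a\big)\big(bT(\varphi)a\big).$$
So $\varepsilon$ acts on $W$ as $ab$ does, and $ba=1$.

\noindent $[(ii)]$ By $(i)$, finitely many of the maps $T_W(\varphi.\varepsilon.\varphi')$ span $\End(W)$. Adjusting the length of the middle factor gives them any large common length.

\noindent $[(iii)]$ The identity holds for observables having $\varepsilon$ as a factor, since
\begin{equation}\label{eq:ideal}
\tr T(\varphi.\varepsilon.\varphi')=\tr T(\varphi.\kappa.\varphi')=bT(\varphi')T(\varphi)a=\tr T_W(\varphi.\varepsilon.\varphi').
\end{equation}
In general, $T(\psi)$ is a rational combination of matrices $uu'=(ub)(ab)(au')$, by Lemma \ref{lem:pinning}$(ii)$. By Lemma \ref{lem:pinning}$(i)$, it therefore equals $T(\zeta)$, where $\zeta$ is a rational combination of mixed observables $\xi.\kappa.\xi'$ of a common length. Then $\bar\zeta$ is a combination of observables having $\varepsilon$ as a factor. Lemma \ref{lem:averaging} gives $\tr T(\psi.\varphi)=\tr T(\bar\zeta.\varphi)$ for every $\varphi$.

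Let $\varphi$ range over the observables having $\varepsilon$ as a factor. Their images span $\End(W)$, so (\ref{eq:ideal}) gives $T_W(\psi)=T_W(\bar\zeta)$. Taking $\varphi=1_0$ instead gives $\tr T(\psi)=\tr T(\bar\zeta)=\tr T_W(\bar\zeta)=\tr T_W(\psi)$.\qed
\end{proof}

\noindent Next we separate the two sides of the band. Maps defined on rational observables are extended to real ones by linearity.

\begin{proposition}[Factorization]\label{prop:factorization}
There are central simple $\Q$-algebras $\B_+,\B_-$ with $\End(W)=\B_+\otimes_\Q\B_-$. There are maps $T_+$ and $T_-$ into them, defined on rational upper and lower observables respectively, which are linear in each length and multiplicative under concatenation. They satisfy:
\begin{itemize}
\item[(i)] $T_W(fg)=T_+(f)\otimes T_-(g)$.
\item[(ii)] $\B_\pm\otimes\RR$ is a matrix algebra over $\RR$.
\item[(iii)] For some $\gamma_\pm>0$, the sequence $\gamma_\pm^{-m}T_\pm(1_m)$ converges to an idempotent $\Pi_\pm$ of rank one.
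\end{itemize}
\end{proposition}
\begin{proof}
$[$Independence$]$ By Proposition \ref{prop:reduction}$(iii)$, the maps $M$ and $M_W=T_W(1_1)$ have the same nonzero eigenvalues, with multiplicities. Let $\lambda$ be the Perron eigenvalue of $M$. Then $(M_W/\lambda)^k$ converges to $ww^*$, for a vector $w\in W_\RR=W\otimes\RR$ and a covector $w^*$ with $w^*w=1$. For a $Y$-observable $\varphi$ of length $m$, put
$$\tilde T(\varphi)=\lambda^{-m}T_W(\varphi),\qquad\langle\varphi\rangle=w^*\tilde T(\varphi)w=\lim_{k\to\infty}\lambda^{-m-k}\tr T(\varphi.1_k).$$
Concatenating $1_k$ on either side leaves $\langle\varphi\rangle$ unchanged. Apply Lemma \ref{lem:exchange} to $f.1_k$ and $g.1_k$, and let $k$ grow. This gives $\langle fg\rangle=\langle f\rangle\langle g\rangle$.

\noindent $[$Real factorization$]$ Let $P_+$ be the direct sum, over all lengths, of the spaces of real upper observables. It is an algebra under concatenation. Let $W_+$ be its quotient by the left ideal $\{f\mid\langle f'.f\rangle=0\text{ for all }f'\in P_+\}$, and let $\rho_+$ be the action of $P_+$ on $W_+$. Define $P_-,W_-,\rho_-$ likewise.

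Define $\Phi:P_+\otimes P_-\to W_\RR$ by $\Phi(f\otimes g)=\tilde T(fg)w$, where the shorter of $f,g$ is first lengthened by a constant $1$ on the right. For $f',g'$ of equal length,
$$w^*\tilde T(f'g')\,\Phi(f\otimes g)=\langle f'.f\rangle\,\langle g'.g\rangle.$$
The covectors $w^*\tilde T(f'g')$ span the dual of $W_\RR$, by Proposition \ref{prop:reduction}$(ii)$. On the right-hand side, the requirement of equal lengths is no restriction, since $f'$ and $g'$ can be lengthened on the left. So $\Phi$ induces an injection of $W_+\otimes W_-$ into $W_\RR$. It is onto, by Proposition \ref{prop:reduction}$(ii)$ again. Under this identification,
$$\tilde T(fg)=\rho_+(f)\otimes\rho_-(g).$$
In particular, for every large $m$, the observables of length $m$ have images spanning $\End(W_\pm)$.

The class of $1_0$ in $W_\pm$ is nonzero and is fixed by $\rho_\pm(1_1)$. Since $\rho_+(1_k)\otimes\rho_-(1_k)$ converges to an idempotent of rank one, so does each of its two factors. Call the limits $\Pi_\pm$.

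\noindent $[$Descent$]$ Fix a large $m$. By density there are rational $f_1,g_1$ of length $m$ with $\rho_+(f_1)$ and $\rho_-(g_1)$ invertible. For rational $f$ of length $m$, the maps
$$T_W(fg_1)\,T_W(f_1g_1)^{-1}=\rho_+(f)\rho_+(f_1)^{-1}\otimes1$$
are rational, and they span $\End(W_+)\otimes1$. So $\B_+=\End(W)\cap(\End(W_+)\otimes1)$ satisfies $\B_+\otimes\RR=\End(W_+)$. Define $\B_-$ likewise. These are commuting central simple algebras, whose tensor product is $\End(W)$.

The rational element $M_W$ is a pure tensor over $\RR$, hence over $\Q$. Write it as $M_+\otimes M_-$, with $M_\pm=\gamma_\pm\rho_\pm(1_1)\in\B_\pm$ and $\gamma_+\gamma_-=\lambda$. Changing both signs if needed, $\gamma_\pm>0$. On observables of length $m$, put $T_\pm=\gamma_\pm^m\rho_\pm$. If $f$ is rational then so is $T_+(f)\otimes M_-^m=T_W(f)$, and $M_-^m\neq0$. Hence $T_+(f)\in\B_+$. The same argument applies to $T_-$.\qed
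\end{proof}

\noindent We call $\B_+$ the {\em boundary algebra} of $Y$. On $\B_\pm$, the symbol $\tr$ means the reduced trace, i.e. the trace on $W_\pm$. From now on all lengths are multiples of $m_0$, and $\varepsilon=\varepsilon_{m_0}$. For rational $t>0$, we may multiply $T_\pm$ by $t^{\pm m/m_0}$ on observables of length $m$. This only changes the constants $\gamma_\pm$ in Proposition \ref{prop:factorization}.

\begin{lemma}[Orders]\label{lem:orders}
After such a rescaling, the images under $T_\pm$ of the integral observables span an $R$-order $\Lambda_\pm$ of $\B_\pm$.
\end{lemma}
\begin{proof}
If $f,g$ are integral, the eigenvalues of $T_W(fg)$ are among those of $T(fg)$, so they are integral over $R$. Let $I_\pm\subseteq\Q$ be the $R$-module of traces of images under $T_\pm$ of integral observables of length $m_0$. Then $I_+I_-\subseteq R$, and $I_+I_-$ contains $\tr T_W(\varepsilon)=1$. So $I_+$ and $I_-$ are mutually inverse fractional ideals. They are principal, so we can rescale to make both equal to $R$.

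Choose an integral $g_1$ of length $m_0$ with $\tr T_-(g_1)=1$. Let $\ell$ be a prime not dividing $n$. Some eigenvalue of $T_-(g_1)$ has $\ell$-adic absolute value at least $1$. For integral $f$ of length $km_0$, all eigenvalues of $T_+(f)\otimes T_-(g_1)^k$ have absolute value at most $1$. Hence so have those of $T_+(f)$. As this holds for all such $\ell$, we get $\tr T_+(f)\in R$.

Thus $\Lambda_+$ is an $R$-subalgebra which spans $\B_+$ over $\Q$ and has all its traces in $R$. The trace form is nondegenerate, so $\Lambda_+$ is a finitely generated $R$-module. The same holds for $\Lambda_-$.\qed
\end{proof}

\noindent We use two classical results. A central simple algebra {\em splits} if it is a matrix algebra over its centre.
\begin{itemize}
\item[$\bullet$] Let $D$ be a central division algebra of dimension $\delta^2$ over $\Q_\ell$. Every $\Z_\ell$-order of $M_r(D)$ lies in a maximal order $\Gamma$. The radical $J$ of $\Gamma$ satisfies $J^\delta=\ell\Gamma$ and $\Gamma/J\cong M_r(\mathbb{F}_{\ell^\delta})$ \cite[\S\S10, 14, 17]{Reiner}.
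\item[$\bullet$] (Albert--Brauer--Hasse--Noether.) A central simple $\Q$-algebra has an invariant in $\Q/\Z$ at each place, which vanishes exactly when the algebra splits over the completion. Almost all of these vanish, their sum is zero, and the algebra splits if they all vanish. The invariants add under tensor product \cite[\S\S31--32]{Reiner}.
\end{itemize}

\begin{proposition}[Splitting]\label{prop:splitting}
The algebra $\B_+$ splits over $\RR$, and over $\Q_\ell$ for every prime $\ell$ not dividing $n$. If $n$ is a prime power, it splits over $\Q$.
\end{proposition}
\begin{proof}
The real case is Proposition \ref{prop:factorization}$(ii)$. Let $\ell\nmid n$. Write $\B_+\otimes\Q_\ell=M_r(D)$, and take $\delta,\Gamma,J$ as above, with $\Lambda_+\subseteq\Gamma$. The order generated by $\Gamma$ and $\Lambda_-$ preserves a lattice $\mathcal L\subset W\otimes\Q_\ell$, and it contains $T_W(\varepsilon)$. This is an idempotent of rank one, so it induces an idempotent of rank one on the $\mathbb{F}_\ell$-space $\mathcal L/\ell\mathcal L$.

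Consider the filtration $\mathcal L\supseteq J\mathcal L\supseteq\cdots\supseteq J^\delta\mathcal L=\ell\mathcal L$. Each successive quotient is a vector space over the centre $\mathbb{F}_{\ell^\delta}$ of $\Gamma/J$. Both $\Gamma$ and $\Lambda_-$ act on it linearly over that field. So our idempotent has $\mathbb{F}_\ell$-rank divisible by $\delta$ on each quotient. These ranks add up to $1$, hence $\delta=1$.

If $n$ is a prime power, all local invariants of $\B_+$ vanish, except possibly one. Their sum is zero, so that one vanishes too.\qed
\end{proof}

\section{Weights and stable fullness}\label{sec:weights}

\begin{proposition}[Weights]\label{prop:weights}
Suppose that $\B_+$ splits over $\Q$. Then there are an upper observable $f$ and a lower observable $g$ of a common length $L$, both integral and strictly positive, such that $\tr\big(T(fg)^j\big)=1$ for all $j\geq1$.
\end{proposition}
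\begin{proof}
The algebra $\B_-$ splits too, since $\B_+\otimes\B_-=\End(W)$. Each order $\Lambda_\pm$ preserves a free $R$-lattice $\mathcal L_\pm$ in the simple module of $\B_\pm$. So we may regard the images of integral observables under $T_\pm$ as matrices over $R$, and identify $W$ with $\mathcal L_+\otimes\mathcal L_-\otimes\Q$.

We show that for every large multiple $L$ of $m_0$, some strictly positive integral $f$ of length $L$ has $T_+(f)$ idempotent of rank one. The same argument gives $g$. Then $T_W(fg)$ is an idempotent of rank one, and Proposition \ref{prop:reduction}$(iii)$ concludes.

\noindent $[$One integral idempotent$]$ Write $T_W(\varepsilon)=\sum_iT_+(f_i)\otimes T_-(g_i)$, with $f_i,g_i$ integral of length $m_0$. This is an idempotent of rank one over $R$. So it equals $\alpha\alpha'$, with $\alpha\in\mathcal L_+\otimes\mathcal L_-$ and $\alpha'$ in the dual lattice, and $\alpha'\alpha=1$. In a basis $(e_j)$ of $\mathcal L_-$, write $\alpha=\sum_j\alpha_j\otimes e_j$ and $\alpha'=\sum_j\alpha'_j\otimes e_j^*$. Taking entries in the second tensor factor gives
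$$\alpha_j\alpha'_{j'}=T_+\Big(\sum_iT_-(g_i)_{j,j'}\,f_i\Big),\qquad\sum_j\alpha'_j\alpha_j=1.$$
By the Smith principle, there are $a_+$ in the $R$-span of the $\alpha_j$ and $b_+$ in the $R$-span of the $\alpha'_j$ with $b_+a_+=1$. By the first identity, $a_+b_+=T_+(f_0)$ for some integral $f_0$ of length $m_0$.

\noindent $[$Integral idempotents near $\Pi_+]$ Fix a length $q$ so large that the images of the upper observables of length $q$ span $\B_+$. As $f$ ranges over the integral ones, the columns $T_+(f)a_+$ form an $R$-lattice $V$ of full rank, and the rows $b_+T_+(f)$ form one called $V'$. Taking $f=f_0.\cdots.f_0$ shows that $a_+\in V$ and $b_+\in V'$. For $v\in V$, $v'\in V'$ and any length $L>2q$, the matrix $vv'$ is the image of an integral observable of length $L$, of the form $f.f_0.\cdots.f_0.f'$.

We claim that every open neighbourhood $\mathcal N$ of $\Pi_+$ contains such a matrix with $v'v=1$. Perturbing $\Pi_+$ and rescaling its two factors, we find real $v_0,v'_0$ with $v_0v'_0\in\mathcal N$ and $v'_0v_0=b_+v_0=1$. Since $R$ is dense in $\RR$, the set $a_++(V\cap\ker b_+)$ is dense in the real hyperplane $\{v\mid b_+v=1\}$. Choose $v$ in this set close to $v_0$, and $v''\in V'$ close to $v'_0$. Then $v'=v''+(1-v''v)\,b_+$ lies in $V'$, is close to $v'_0$, and satisfies $v'v=1$. This proves the claim.

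\noindent $[$Positive observables near $\Pi_+]$ Write $\rho_+=\gamma_+^{-m}T_+$ in length $m$. Choose observables $h_i,h'_i$ of length $q$ such that the matrices $\rho_+(h_i)\Pi_+\rho_+(h'_i)$ form a basis of $\B_+\otimes\RR$. For real parameters $t=(t_i)$, put
$$f_t=1_L+\sum_it_i\;h_i.1_{L-2q}.h'_i .$$
This is strictly positive when $t$ lies in a ball around $0$ that does not depend on $L$. As $L$ grows, the affine maps $t\mapsto\rho_+(f_t)$ converge to an affine isomorphism sending $0$ to $\Pi_+$. So there is a fixed neighbourhood $\mathcal N$ of $\Pi_+$ such that, for all large $L$, each element of $\mathcal N$ is $\rho_+(f_t)$ for a strictly positive $f_t$. It is then also the image under $T_+$ of a positive multiple of $f_t$.

\noindent $[$Both at once$]$ Take $vv'\in\mathcal N$ as in the claim, and $L$ large. The equation $T_+(f)=vv'$ has an integral solution of length $L$, and a strictly positive real one. Both lie in the finite-dimensional space of functions of the patterns on some finite window. On this space $T_+$ is a rational linear map, so the integral elements of its kernel are dense in its real kernel. Hence the integral solutions are dense among the real ones, and one of them is strictly positive.\qed
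\end{proof}

\begin{theorem}[Stable fullness]\label{th:stable}
Let $X$ be a direct factor of $A^{\Z^2}$. Then $X^k$ is stably full for some $k\geq1$. If $|A|$ is a prime power, one can take $k=1$.
\end{theorem}
\begin{proof}
$[$Split case$]$ Suppose first that $\B_+$ splits, which by Proposition \ref{prop:splitting} is the case when $n$ is a prime power. Take $f,g,L$ from Proposition \ref{prop:weights}. Multiply $f$ and $g$ by a power of $n$, so that their values are positive integers. Now $\tr(T(fg)^j)=N^j$, where $N$ is a power of $n$. Choose $H\geq12$ even, and so large that $f$ and $g$ depend only on the rows $-H/2,\ldots,H/2-1$ of $\omega$.

Define a subshift $Y'$ over the lattice $L\Z\times H\Z$. A point of $Y'$ is a configuration $y\in Y_H$ together with two labels at each lattice point $u$. These lie in $[f(y_u)]$ and $[g(y_u)]$, where $y_u$ is $y$ seen from $u$. We describe $Y'$ and $X\times Y'$ as stacks of independent one-dimensional systems.
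\begin{itemize}
\item[$\bullet$] The range of each label depends on a single strip of $y$. So $Y'$ is a stack $\Sigma^\Z$, where $\Sigma$ consists of the elements of $\Sigma_H$ with the labels depending on them.
\item[$\bullet$] By Lemma \ref{lem:sealing}, a point of $X\times Y'$ is a configuration $\omega$ sealed at all heights in $H\Z$, with its labels. So $X\times Y'$ is a stack $Z^\Z$. Here $Z$ is the SFT of sealed configurations on the rows $-H/2,\ldots,H/2-1$, with their labels.
\end{itemize}
By (\ref{eq:torus}), the number of points of $Z$ with period $jL$ is $n^{jLH}\tr(T(fg)^j)=(n^{LH}N)^j$. Restrict the conjugacy $X\times\Sigma^\Z\cong Z^\Z$ to the points of vertical period $H$. This shows that $\Sigma$ is a direct factor of $Z$. By Lemma \ref{lem:one}, both $\Sigma$ and $Z$ are full shifts after grouping, with numbers of letters dividing a power of $n$. Hence $X$ is stably full.

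\noindent $[$General case$]$ Choose $k$ such that $\B_+^{\otimes k}$ splits, i.e. a common multiple of the orders of the local invariants. Consider the conjugacy $\Omega^k\cong X^k\times Y^k$. Since $M$ is primitive, the component of its zero state is $S^k$. With the same $c$, its $Y^k$-observables are sums of products of $Y$-observables, one on each copy. The transfer matrix of such a product is the tensor product of the individual ones.

So the conclusions of Propositions \ref{prop:reduction} and \ref{prop:factorization} and of Lemma \ref{lem:orders} hold for this conjugacy, with $W$, $\varepsilon_m$, $\B_\pm$, $T_\pm$ and $\Lambda_\pm$ replaced by their $k$-th tensor powers. Proposition \ref{prop:weights} used only these conclusions. The split case therefore applies to $X^k$.\qed
\end{proof}

\section{Block representation}\label{sec:blocks}

In this section $1\leq d\leq3$. A configuration $z\in A^{\Z^d}$ is a sequence of {\em layers} $z_h\in\Omega=A^{\Z^{d-1}}$, indexed by the last coordinate $h$. The method is that of \cite{Kari96}; see also \cite{FreedmanHastings}.

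\begin{definition}[Cut]
A {\em cut} of {\em depth} $t$ of a periodic automaton $F$ is a bijection
$$\Omega^{(-\infty,0]}\longrightarrow\Omega^{(-\infty,-t]}\times X$$
whose first component is $z_{\leq0}\mapsto F(z)_{\leq-t}$. The {\em remainder} $X$ is a subshift over some $m\Z^{d-1}$, placed at height $0$. The bijection and its inverse must have finite radius and commute with $m\Z^{d-1}$.
\end{definition}
Cuts compose, provided that the depth of the first is a multiple of the period of the second automaton. Depths add and remainders multiply. A partial shift has a cut whose remainder is a full shift, made of finitely many layers of each track.

\begin{lemma}[Cuts]\label{lem:cuts}
A periodic automaton of period $m$ has a cut which commutes with $m\Z^{d-1}$ and whose depth is a multiple of $m$. Its remainder is a direct factor of a full shift over $m\Z^{d-1}$, whose number of letters is a power of $n$.
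\end{lemma}
\begin{proof}
Group the layers, in multiples of $m$, so that $F$ and $F^{-1}$ have vertical radius one. Write $z'=F(z)$. Let $X$ be the set of all tuples $(z'_{-2},z'_{-1},z_{-1},z_0)$, and send $z_{\leq0}$ to $z'_{\leq-3}$ together with this tuple. The map is injective, because $z'_{\leq-1}$ determines $z_{\leq-2}$. It is surjective, because changing $z'_{\leq-3}$ does not affect the tuple. So it is a cut.

Let $Y$ be the set of all tuples $(z_1,z_2,z'_2,z'_3)$. The two tuples are functions of $z_{\leq0}$ and of $z_{\geq1}$ respectively, so every pair occurs. A pair determines $(z'_{-2},\ldots,z'_3)$ and is determined by it. Hence $X\times Y$ is conjugate to the full shift formed by six grouped layers.\qed
\end{proof}

\noindent {\em Indices.} Given a cut, let $X_m$ be the set of $m\Z^{d-1}$-periodic points of its remainder, and put
$$\iota_d(F)=m^{1-d}\log|X_m|-t\log n.$$
This is the flow of information through a hyperplane, per unit area \cite{Kari96,GNVW}. On horizontally $m$-periodic configurations, $|X_m|$ is the size of every fibre of $z_{\leq0}\mapsto F(z)_{\leq-t}$. So $\iota_d(F)$ does not depend on the cut, on its depth, or on the height at which we cut. By Lemma \ref{lem:cuts}, together with Lemma \ref{lem:one} and (\ref{eq:periodic}), it does not depend on $m$ either. The other directions give indices $\iota_1,\ldots,\iota_{d-1}$. They have the following properties.
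\begin{itemize}
\item[$\bullet$] Indices add under composition, and under direct products of automata.
\item[$\bullet$] If $F$ has period $m$, its indices lie in $m^{1-d}\sum_{p\mid n}\Z\log p$.
\item[$\bullet$] Every $d$-tuple of such values is attained, and for $m=1$ it is attained by a partial shift. Indeed, advance a track with $p$ letters by one cell in direction $i$, along the lines that meet $m\Z^d$. This map has $\iota_i=m^{1-d}\log p$, and its other indices are zero.
\end{itemize}

\begin{proposition}[Slicing]\label{prop:slicing}
Let $E$ be a periodic automaton whose indices all vanish. If $d=3$, suppose also that $E$ has a cut with a stably full remainder. Then $E$ is a composition of $2^d$ block permutations.
\end{proposition}
\begin{proof}
We use induction on $d$. In dimension zero an automaton is a single permutation. For $d\leq2$, the remainder given by Lemma \ref{lem:cuts} is stably full: it is a finite set if $d=1$, and Lemma \ref{lem:one} applies if $d=2$. So in all cases $E$ has a cut, of some depth $t$, whose remainder satisfies $X\times B\simeq C$.

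\noindent $[$A half-space$]$ Choose a common period $m$, and let $N_B,N_C$ be the numbers of letters of $B,C$ over $m\Z^{d-1}$. Counting periodic points, and using $\iota_d(E)=0$, we get $N_C=N_B\,n^{tm^{d-1}}$. Choose $j$ such that $N_B$ divides $n^{jm^{d-1}}$. Multiplying both sides by a full shift gives $X\times\Omega^j\simeq\Omega^{j+t}$.

Define $G_0$ as follows. Apply the cut to $z_{\leq0}$. Then use the last conjugacy to turn the remainder and the layers $1,\ldots,j$ into the layers $-t+1,\ldots,j$. Leave the higher layers alone. This is a bijection, and both $G_0$ and $G_0^{-1}$ have finite radius. Its output agrees with that of $E$ at heights $\leq-t$, and with its input at heights $>j$.

\noindent $[$Two families of slabs$]$ Let $H$ be a large even multiple of the period of $E$. Let $G_H$ be $G_0$ moved up by $H$, and put $D=G_HG_0^{-1}$. Let $r$ bound the radii of $E$, $D$ and $D^{-1}$; it can be chosen independently of $H$. The map $D$ leaves unchanged the layers at heights $\leq-t$ or $>H+j$. Its output agrees with that of $E$ at the heights $j+r+1,\ldots,H-t$.

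So for large $H$, the map $D$ acts within the slab $[-H/2,3H/2)$. Let $E_1$ apply it in each translate of this slab by $2H\Z$. Then $E_2=EE_1^{-1}$ has radius at most $2r$. It leaves unchanged the layers whose height modulo $2H$ lies in $j+r+1,\ldots,H-t$. Hence, for large $H$, it acts separately on the translates of the slab $[H/2,5H/2)$ by $2H\Z$.

Thus $E=E_2E_1$, where $E_1$ and $E_2$ repeat, from slab to slab, two periodic automata $\hat E_1$ and $\hat E_2$ of dimension $d-1$ over the alphabet $A^{2H}$.

\noindent $[$Balancing$]$ For $i<d$ we have $\iota_i(E_1)=\iota_i(\hat E_1)/2H$, and likewise for $E_2$. So $\hat E_1$ and $\hat E_2$ have opposite indices. Choose a periodic automaton of $\Omega$ with the same indices as $\hat E_1$, and let $\Delta$ apply it on each layer at a height in $2H\Z$. Every slab of either family contains exactly one such layer. Hence
$$E=(E_2\Delta)(\Delta^{-1}E_1),$$
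where each factor repeats an automaton of dimension $d-1\leq2$ whose indices vanish. By induction, each factor is a composition of $2^{d-1}$ block permutations.\qed
\end{proof}

\begin{theorem}[Block representation]\label{th:main}
Let $F$ be a reversible CA over $A^{\Z^3}$.
\begin{itemize}
\item[(i)] If $|A|$ is a prime power, then $F$ is a composition of eight block permutations and a partial shift, all over the alphabet $A$.
\item[(ii)] For arbitrary $A$, the same holds for $F^k$, for some $k\geq1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $X$ be the remainder given by Lemma \ref{lem:cuts}. Take $k$ from Theorem \ref{th:stable}, so that $k=1$ in case $(i)$. Choose a partial shift $\Theta$ with the same indices as $F$. Then $E=\Theta^{-k}F^k$ has vanishing indices. By composing cuts, it has a cut whose remainder is the product of $X^k$ with a full shift made of tracks. This remainder is stably full. Proposition \ref{prop:slicing} writes $E$ as a composition of eight block permutations, and $F^k=\Theta^kE$.\qed
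\end{proof}

\section{Properties}\label{sec:properties}

\noindent {\em Cancellation.} Theorem \ref{th:stable} adds a full shift to $X$. This can be avoided by borrowing that full shift from $X$ itself, in the spirit of the removal of ancillas from quantum circuits \cite{FHH}.

\begin{theorem}[Direct factors]\label{th:factors}
Let $|A|$ be a prime power, and let $X$ be a direct factor of $A^{\Z^2}$. Then, for the action of some $m\Z^2$, the subshift $X$ is conjugate to a full shift.
\end{theorem}
\begin{proof}
Let $n$ be a power of $p$, and keep the conventions of Section \ref{sec:operations}. We have $n_Xn_Y=n$. Periodic points are dense in $X$, so if $n_X=1$ then $X$ is a single point, by (\ref{eq:periodic}). Assume therefore that $n_Y<n$.

\noindent $[$Borrowing$]$ For $x\in X$, let $N(x)$ be the number of points of $X$ that agree with $x$ outside the square $[1,m]^2$. Let $N'$ be the corresponding number for $0\in Y$. The product $N(x)N'$ counts a set of configurations $\omega$ which is invariant under arbitrary changes in $[2,m-1]^2$. So it is divisible by $n^{(m-2)^2}$. The patterns counted by $N'$ can be repeated with period $m+4$, so $N'\leq n_Y^{(m+4)^2}$ by (\ref{eq:periodic}). For large $m$ this is less than $n^{(m-2)^2}$. Hence $p$ divides $N(x)$ for every $x$.

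The admissible fillings of the square depend only on the frame of width $4$ around it. For each frame with $N$ fillings, choose a bijection from these onto $[N/p]\times[p]$. Apply these bijections in all translates of the square by $(m+4)\Z^2$. We obtain $X\simeq X'\times K$, where $K$ is a full shift on $p$ letters over that lattice.

\noindent $[$Strips$]$ After grouping, $X'$ is a direct factor of a full shift whose number of letters is a power of $p$. By Theorem \ref{th:stable} and a further grouping, $X'\times B\cong C$, where $B$, $C$ and $K$ are all full shifts over $\Z^2$ with powers of $p$ as numbers of letters. Let $r$ be the radius of this conjugacy, and fix a letter $0$ of $B$. Let $B_H$ consist of the points of $B$ that vanish outside the rows $[0,2r)+H\Z$.

The conditions that define $X'\times B_H$ inside $C$ are local. Those in the rows $2r,\ldots,H-1$ read only the rows $r,\ldots,H+r-1$ of $C$. So $X'\times B_H$ is a stack $Z^\Z$ of one-dimensional SFTs.

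Over $\Z\times H\Z$, the number of letters of $B_H$ is a fixed power of $p$, while that of $K$ is a power of $p$ growing with $H$. So for large $H$ we have $K\cong B_H\times K'$, with $K'$ a full shift. Hence $X\simeq Z^\Z\times K'$. Restricting to the points of vertical period $H$ shows that $Z$ is a direct factor of a one-dimensional full shift. By Lemma \ref{lem:one} it is a full shift after grouping, and therefore so is $X$.\qed
\end{proof}

\noindent {\em Discussion: Periodic graphs.} Consider a generalized Cayley graph \cite{AMN} on which $\Z^3$ acts freely with finitely many orbits of vertices, and let the vertices carry states in $A$. A reversible causal dynamics that only updates these states is a reversible CA over $\Z^3$, whose alphabet is a power of $A$. So Theorem \ref{th:main} applies to it. This covers all three-dimensional crystal lattices, and all Cayley graphs of groups containing $\Z^3$ with finite index.

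\noindent {\em Discussion: Other alphabets.} The hypothesis on $|A|$ enters Theorem \ref{th:main} only through the last step of Proposition \ref{prop:splitting}. When $|A|$ has several prime factors, reciprocity no longer forces the boundary algebra to split. The proof then gives $k=1$ for those automata whose boundary algebra does split, and only the statement about an iterate for the others.

\section{Conclusion}

{\em Summary.} We attached a central simple algebra to each direct factor of a two-dimensional full shift (Propositions \ref{prop:reduction}--\ref{prop:factorization}). It splits over $\RR$ and at all primes not dividing the number of states, hence over $\Q$ when that number is a prime power (Proposition \ref{prop:splitting}). A splitting yields positive weights which turn the factor into a stack of one-dimensional full shifts (Proposition \ref{prop:weights}, Theorem \ref{th:stable}). For prime-power alphabets, this proves Kari's conjecture on block representations in dimension three (Theorem \ref{th:main}), and his conjecture on direct factors in dimension two (Theorem \ref{th:factors}). For arbitrary alphabets, it proves the first conjecture for an iterate of each automaton.

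{\em Further works.} We prove nothing in dimension four or higher. There the frozen boundary has dimension at least two, so its correlations are no longer carried by a single finite matrix. A natural next question is whether every reversible CA, in every dimension, has an iterate with a block representation. Another is whether the auxiliary states can be removed from the block representation of reversible dynamics over time-varying graphs \cite{AMP}.

\end{document}
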